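\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\Ber}{Ber}

\begin{document}

\title{On obtaining the BV operator by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

H.~Khudaverdian \cite{kh} proved that the Batalin--Vilkovisky operator
$\Delta=\partial_{x^i}\partial_{p_i}$, written in Darboux coordinates on an
odd symplectic supermanifold $(M,\omega)$, is globally defined on
semidensities. P.~\v Severa \cite{se} explained this by finding $\Delta$ in the
spectral sequence of the two differentials $\omega\wedge$ and $d$. His proof,
like the later ones \cite{kv,abf,sa,se2,bf}, constructs a homotopy operator
for $\omega\wedge$ and computes with it. This note gives a proof that needs
no such operator: $\Delta$ is the term left over when one completes the square
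in $\omega+\hbar d$.

\subsection*{The spectral sequence of $\omega\wedge$ and $d$}

Let $M$ be a smooth supermanifold of dimension $n|n$ with an odd symplectic
form $\omega$. By the odd Darboux theorem it is covered by charts with even
coordinates $x^i$ and odd coordinates $p_i$ in which
\[
\omega=dp_i\,dx^i,\qquad d=dx^i\,\partial_{x^i}+dp_i\,\partial_{p_i}.
\]
Forms are polynomials in the odd variables $dx^i$ and the even variables
$dp_i$, with functions as coefficients. Derivatives act from the left, and
repeated indices are summed. We also write $\omega$ for the operator
$\omega\wedge$; the words \emph{closed} and \emph{exact} always refer to this
operator.

Put $D=\omega+\hbar d$, acting on $\Omega(M)[\hbar]$. As in \cite{se}, the
spectral sequence of the bicomplex $(\Omega(M),\omega\wedge,d)$ is the
Bockstein spectral sequence of $D$ with respect to $\hbar$. Thus $d_0=\omega$,
and for $r\ge1$ the page $E_r$ consists of the classes of the forms $a(0)$,
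where $a=a(\hbar)$ is such that $\hbar^r$ divides $Da$. Its differential is
given by
\begin{equation}\label{eq:dr}
d_r[a(0)]=[b(0)]\qquad\text{whenever}\qquad Da=\hbar^r b
\end{equation}
(see Remark 1). For example, $d_1$ is induced by $d$. If $\omega\alpha=0$ and
$d\alpha=\omega\beta$, then $D(\alpha-\hbar\beta)=-\hbar^2d\beta$, so $-d_2$ is
the operator $d\circ(\omega\wedge)^{-1}\circ d\colon[\alpha]\mapsto[d\beta]$.

\begin{thm*}[\v Severa]
For every odd symplectic supermanifold $(M,\omega)$:
\begin{enumerate}
\item there is a natural isomorphism from $E_1=H(\Omega(M),\omega\wedge)$ to
the space of semidensities on $M$;
\item $d_1=0$, so that $E_2=E_1$;
\item the isomorphism takes $d\circ(\omega\wedge)^{-1}\circ d$ to $\Delta$;
\item $d_r=0$ for all $r\ge3$.
\end{enumerate}
\end{thm*}

We prove (2) and (4) together, then compute $d_2$, and identify the
semidensities last.

\subsection*{Cohomology in a single degree}

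On a Darboux chart $U$, the complex $(\Omega(U),\omega)$ is the tensor product
over $\mathbb R$ of $C^\infty(U)$, with zero differential, and the $n$ two-term
complexes
\[
\mathbb R[dp_i]\xrightarrow{\ dp_i\,dx^i\ }\mathbb R[dp_i]\,dx^i
\qquad\text{(no summation).}
\]
Each arrow is injective, with cokernel spanned by $dx^i$. By the K\"unneth
formula, every closed form on $U$ can therefore be written as
\begin{equation}\label{eq:rep}
f(x,p)\,dx^1\cdots dx^n+\omega\gamma .
\end{equation}
The first term is recovered by setting $dp=0$. So $f$ is unique, and a closed
form is exact if and only if it vanishes at $dp=0$.

Cohomology classes glue uniquely, because $\omega$ commutes with a partition of
unity $\rho_k$ subordinate to any open cover $U_k$. Indeed, work in a fixed
form degree. If $\alpha=\omega\gamma_k$ on each $U_k$, then
$\alpha=\omega\sum\rho_k\gamma_k$. If closed forms $\alpha_k$ on $U_k$ are
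cohomologous on the overlaps, then $\sum\rho_k\alpha_k$ is closed and
restricts to the class of $\alpha_l$ on each $U_l$.

In particular, by \eqref{eq:rep}, \emph{$E_1$ is concentrated in form degree
$n$}. Give $\hbar$ degree $1$. Then $D$ is homogeneous of degree $2$, so the
spectral sequence is graded, and $d_r$ has degree $2-r$ by \eqref{eq:dr}. Every
$E_r$ with $r\geq1$ is a subquotient of $E_1$ and so lives in degree $n$ alone.
Hence $d_r=0$ for $r=1$ and for $r\ge3$, which proves (2) and (4).

\subsection*{Completing the square}

The spectral sequence is compatible with restriction to open sets, and
classes in $E_2=E_1$ are determined locally. We may thus compute $d_2$ on a
Darboux chart. There we have the identity of operators on forms
\begin{equation}\label{eq:square}
\omega+\hbar d=(dp_i+\hbar\,\partial_{x^i})(dx^i+\hbar\,\partial_{p_i})
-\hbar^2\Delta ,
\end{equation}
as one sees by multiplying out. The $n$ operators
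$\theta^i=dx^i+\hbar\,\partial_{p_i}$ anticommute and square to zero. For any
function $g$, each of them therefore kills $a=\theta^1\cdots\theta^n g$, and
\eqref{eq:square} leaves
\[
Da=-\hbar^2\Delta a .
\]
By \eqref{eq:dr}, $-d_2[a(0)]=[\Delta a(0)]$. As $g$ varies,
$a(0)=dx^1\cdots dx^n\,g$ runs through all the forms $f\,dx^1\cdots dx^n$, so
\begin{equation}\label{eq:bv}
-d_2\,[f\,dx^1\cdots dx^n]=[(\Delta f)\,dx^1\cdots dx^n].
\end{equation}

\subsection*{The square root of the Berezinian}

A semidensity is given in each Darboux chart by an expression
$f\sqrt{\mathcal D(x,p)}$, where $\mathcal D(x,p)$ is the coordinate Berezin
volume element. Under a change of chart, $\sqrt{\mathcal D}$ is multiplied by
the square root of the Berezinian, taken with the sign of the Jacobian of the
induced coordinate change on the body of $M$. (This is the square root that
occurs in \cite{se,kv,se2}. Taking the positive root instead twists it by the
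orientation bundle of the body.) We must show that the class
$[dx^1\cdots dx^n]$ obeys the same rule.

Let $(X,P)$ be a second Darboux system. On the body, the Jacobi matrix of
$(X,P)$ with respect to $(x,p)$ is block diagonal. So $\partial X/\partial x$
is invertible, and the mixed variables $(X,p)$ are local coordinates too. In
these coordinates write
\[
dx^i=A^i_j\,dX^j+(\text{terms in }dp),\qquad
dP_j=B^i_j\,dp_i+(\text{terms in }dX),
\]
where $A$ and $B$ have even entries. Comparing the coefficients of
$dp_i\,dX^j$ in $dp_i\,dx^i=dP_j\,dX^j$ gives $A=B$. The Jacobi matrices of
$(x,p)$ and of $(X,P)$ with respect to $(X,p)$ are block triangular, with
Berezinians $\det A$ and $(\det B)^{-1}$. Dividing one by the other, we get
\[
\Ber\frac{\partial(x,p)}{\partial(X,P)}=(\det A)^2,
\qquad\text{that is,}\qquad
\sqrt{\mathcal D(x,p)}=\det A\,\sqrt{\mathcal D(X,P)} .
\]
On the other hand, the difference of closed forms
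$dx^1\cdots dx^n-\det A\;dX^1\cdots dX^n$ vanishes at $dp=0$, so it is exact.
The local isomorphisms
\[
[f\,dx^1\cdots dx^n]\longmapsto f\sqrt{\mathcal D(x,p)}
\]
are therefore independent of the chart, and they glue to an isomorphism on
$M$. It is natural, since symplectomorphisms carry Darboux charts to Darboux
charts. This proves (1), and \eqref{eq:bv} is now statement (3). \qed

\subsection*{Closing remarks}

1. In \cite{se} the spectral sequence is defined by the exact couple formed by
$H(\Omega(M)[\hbar],D)$ and $E_1$. Its three maps are multiplication by
$\hbar$, evaluation at $\hbar=0$, and the connecting map
$[\alpha]\mapsto[D\alpha/\hbar]$. In such a couple, $[\alpha]$ survives to
$E_r$ when $[D\alpha/\hbar]=\hbar^{r-1}[b]$ for some $D$-cocycle $b$, and then
$d_r[\alpha]=[b(0)]$. The condition says that $D(\alpha-\hbar c)=\hbar^rb$ for
some $c$, so \eqref{eq:dr} only restates that definition.

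2. The shortest earlier treatment I know is \cite[\S\S2.1, 2.4]{se2}. It
introduces an auxiliary grading and a second-order homotopy, computes the
commutator of the homotopy with $\omega\wedge$, and uses it to invert
$\omega\wedge$. It treats the higher terms by the homological perturbation
lemma, as do \cite{abf,sa}, and obtains the square root from Manin's
cohomological description of the Berezinian. None of these is used above. Nor
is the Poincar\'e lemma for $\Delta$, on which the local argument for (4) in
\cite{se,kv} rests. The degree count applies directly on $M$, which matters
because classes in $E_3$ are not determined by their restrictions to charts.

3. Several ingredients are borrowed. The representatives \eqref{eq:rep} are
\v Severa's, and factoring a Koszul complex into two-term complexes is
standard. A count of form degrees is used in \cite[\S2.1]{se2} to truncate the
perturbation series. Reading off a class at $dp=0$ is taken from Khudaverdian
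and Voronov \cite{kv}. So is the plan of deducing (1) from a formula
$\Ber=\det^2$, which they derive from the block relations of an odd symplectic
matrix, noting the analogy with Liouville's theorem. The mixed variables that
replace those relations here come from the classical proof of Liouville's
theorem \cite[\S46]{ll}, and are familiar in the odd case as the arguments of
generating functions (see e.g.\ \cite{blt}). I do not know of an earlier use of
the identity \eqref{eq:square} or of the forms $\theta^1\cdots\theta^ng$.

\end{document}
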